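# Global smooth stabilization of multivariable normal forms without triangularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backstepping theorems for the normal form of an invertible nonlinear system require the multipliers that couple the integrator chains to depend on the state in a triangular way. We remove this requirement. If the system is minimum phase, or its internal dynamics can be globally stabilized with a finite order of decay at the origin, then a smooth static global stabilizer exists for arbitrary smooth multipliers. A counterexample shows that some condition at the origin is needed. We also show that the rank assumption in the Liu–Lin normal form theorem is redundant.

## 1. Known and new results

"Smooth" means $C^\infty$, and GAS means globally asymptotically stable at the origin. Consider

$$
\begin{aligned}
\dot\eta&=f_0(\eta,y),\qquad \eta\in\mathbb R^{n_0},\quad y=(\xi_{1,1},\dots,\xi_{m,1}),\\
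\dot\xi_{i,j}&=\xi_{i,j+1}+\sum_{l<i}\delta_{i,j,l}(\eta,\xi)\,v_l,\qquad 1\le i\le m,\quad 1\le j\le q_i .
\end{aligned}\tag{1}
$$

By convention $\xi_{i,q_i+1}=v_i$ and $\delta_{i,q_i,l}=0$. All data are smooth and globally defined, $f_0(0,0)=0$, and $n_0=0$ is allowed. The functions $\delta_{i,j,l}$ are the *multipliers*. Two hypotheses are customary.

**(S)** There is a smooth $\phi$ with $\phi(0)=0$ such that $F(\eta)=f_0(\eta,\phi(\eta))$ is GAS.

**(O)** The state variables $\xi_{i,j}$ can be totally ordered so that:

1. $\xi_{i,j}$ precedes $\xi_{i,j+1}$;
2. if $\delta_{i,j,l}\not\equiv0$, all of chain $l$ precedes $\xi_{i,j}$;
3. $\delta_{i,j,l}$ depends only on $\eta$, $y$ and variables no later than $\xi_{i,j}$.

### Previous work

The case $\delta=0$ is classical [6]. Schwartz, Isidori and Tarn [4, 5] proved global smooth stabilizability under (S) and (O) with the lexicographic order. Liu and Lin allowed any order; see [3] and [1, Theorem 4.3.1]. This is the most general result under (S) that I know.

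Other work assumes input-to-state stable (ISS) or trivial internal dynamics, and also treats output feedback. It requires multipliers that are constant [7], triangular [8], or bounded functions of $y$ [9].

Liberzon's inversion approach [10], recently freed of a surjectivity hypothesis by Z. Liu [11], needs no normal form. It does need detectability and an inversion algorithm that is regular for all values of the output derivatives.

The hypotheses of all these results already fail for

$$\dot y_1=v_1,\qquad \dot y_2=z+zv_1,\qquad \dot z=v_2 .\tag{2}$$

Here the multiplier depends on a later variable, and $\ddot y_2=(1+\dot y_1)v_2+z\ddot y_1$ is singular at $\dot y_1=-1$.

### New results

**Theorem 1.** *Assume (S) and one of the following local conditions:*

* *(a) $\phi$ vanishes near $\eta=0$.*
* *(b) Near $\eta=0$ there is a smooth positive definite $W_0$ with $dW_0\cdot F\le-|\eta|^d$ for some integer $d\ge1$. This holds, for example, if $DF(0)$ is Hurwitz.*
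* *(c) The germs of the multipliers at the origin satisfy (O).*

*Then there is a smooth feedback $v=v(\eta,\xi)$, with $v(0,0)=0$, that makes (1) GAS.*

In cases (a) and (b) there is **no structural or growth condition on the multipliers**. In particular, every system (1) with GAS zero dynamics $\dot\eta=f_0(\eta,0)$ is globally smoothly stabilizable. Case (c) contains [1, Theorem 4.3.1], and needs (O) only on an arbitrarily small neighbourhood of the origin.

The same feedback works if one appends a subsystem that is ISS with respect to $(\eta,\xi,v)$, since an ISS system driven by a GAS system is GAS. Taking $n_0=0$, this covers ISS internal dynamics with arbitrary smooth multipliers $\delta(\xi)$.

The normal form theorem itself ([1, Theorem 3.2.1]; see also [2]) has two hypotheses. The first is regularity of the infinite zero structure algorithm. The second, Assumption $\mathcal B$, says that the functions $\xi_{i,j}$ produced by the algorithm have independent differentials everywhere. In [1] it is proved only when the algorithm's coefficient matrices are constant.

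**Theorem 2.** *Assumption $\mathcal B$ holds for every regular system, whether or not it is square or invertible.*

Related independence statements for square invertible systems, under other regularity hypotheses, appear in [4, 5] and [11, Theorem 2].

Our last result marks the limits of Theorem 1.

**Theorem 3.**

1. *Some system (1) satisfying (S) has no continuous stabilizing feedback, even locally.*
2. *If $f_0$ may depend on all of $\xi$ and $\delta$ may depend on $\eta$, then ISS of the $\eta$-subsystem does not imply global asymptotic controllability.*
3. *Item 3 of (O) cannot be dropped from the disturbance attenuation theorem [1, Theorem 6.3.2].*

### Method

We add one integrator at a time, freezing the variables not yet added wherever they occur in the multipliers. To unfreeze a variable, we switch between a law that uses the inputs $v_l$ and a law that sets them to zero. The main point is that this switching can be done by a smooth static feedback.

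Switching across transversal surfaces is suggested by patchy feedback [13], and alternating between controls by Coron and Rosier [14]. Those constructions give discontinuous and time-varying feedback, respectively. Lemma 7 adapts the idea of solving regulator equations approximately [15].

We write $L_XV=dV\cdot X$. A *Lyapunov function* for $X$ is a smooth positive definite $V$ with $L_XV<0$ away from $0$. It is *global* if it is defined everywhere and proper. By Kurzweil's theorem [12], every smooth GAS vector field has a global Lyapunov function.

## 2. Smooth switching

**Lemma 4.** *Let $X_s(x)$ be a vector field on $\mathbb R^n$, smooth in $(s,x)\in[0,1]\times\mathbb R^n$, and write $L_s=L_{X_s}$. Let $V$ be smooth, proper and positive definite, and let $K$ be a closed set with $0\notin K$. Suppose that*

* *$L_0V<0$ outside $K\cup\{0\}$;*
* *$L_1V<0$ on $K$;*
* *$0\notin\operatorname{conv}\{X_s(p):0\le s\le1\}$ for every $p\in K$.*

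*Then there is a smooth $\sigma:\mathbb R^n\to[0,1]$, vanishing near $0$, such that $x\mapsto X_{\sigma(x)}(x)$ has a global Lyapunov function.*

**Proof.** *Step 1: cover $K$ by lenses with transversal faces.* For $p\in K$, separation gives a linear form $c_p$ with $c_p(X_s(p))\ge2$ for all $s$. Put

$$h_p^\pm(x)=c_p(x-p)\pm\big(|x-p|^2-\rho_p^2\big).$$

Choose $0<\rho_p\le\min(1,|p|/6)$ so small that, on the closed ball $\bar B(p,3\rho_p)$,

$$L_sh_p^\pm\ge1\ \text{ for all } s,\qquad L_1V<0 .$$

The open lens $D_p=\{h_p^+<0<h_p^-\}$ contains $p$ and lies in $B(p,\rho_p)$.

Cover each compact set $K\cap\{j\le|x|\le j+1\}$ by finitely many lenses centred in it. Let $D$ be the union of all chosen lenses. The corresponding balls $B(p,3\rho_p)$ form a locally finite family and avoid a neighbourhood of $0$.

Enumerate the chosen functions $h_p^\pm$ as $h_1,h_2,\dots$. If $h_\nu=h_p^\pm$, let $B_\nu=B(p,2\rho_p)$, and take a smooth $\chi_\nu\ge0$ that equals $1$ on $B_\nu$ and is supported in $B(p,3\rho_p)$. By local finiteness,

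$$\partial D\subset\bigcup_\nu\{x\in B_\nu:h_\nu(x)=0\}.\tag{3}$$

Define $\mu=\min(1,-L_1V)$ on $D$ and $\mu=\min(1,-L_0V)$ outside $D$. We have $L_1V<0$ on $\bar D$ and $L_0V<0$ outside $D\cup\{0\}$. Hence $\mu$ has a positive lower bound on each compact set that avoids $0$.

*Step 2: make $V$ drop steeply across the faces.* Set

$$M_\nu=2+2\max_{[0,1]\times\operatorname{supp}\chi_\nu}|L_sV|,\qquad
\psi_\nu=\varepsilon_\nu M_\nu\chi_\nu\arctan(h_\nu/\varepsilon_\nu).$$

Then

$$L_s\psi_\nu=\frac{M_\nu\chi_\nu L_sh_\nu}{1+h_\nu^2/\varepsilon_\nu^2}
+\varepsilon_\nu M_\nu\arctan(h_\nu/\varepsilon_\nu)\,L_s\chi_\nu .$$

The first term is nonnegative everywhere. It is at least $M_\nu/2$ on the open set $T_\nu=\{x\in B_\nu:|h_\nu|<\varepsilon_\nu\}$.

Choose $\varepsilon_\nu>0$ so small that $|\psi_\nu|\le2^{-\nu-1}V$ and the second term has modulus at most $2^{-\nu-1}\mu$ for all $s$. Then $\tilde V=V-\sum_\nu\psi_\nu$ is smooth and $V/2\le\tilde V\le3V/2$. Moreover, for all $s$,

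$$L_s\tilde V\le L_sV+\mu/2\ \text{ everywhere},\qquad
L_s\tilde V\le-\tfrac12\ \text{ on }T=\bigcup_\nu T_\nu .\tag{4}$$

*Step 3: switch inside $T$.* By (3), the closed sets $\bar D\setminus T$ and $\mathbb R^n\setminus(D\cup T)$ are disjoint. The second contains a neighbourhood of $0$. Take a smooth $\sigma$ with values in $[0,1]$, equal to $1$ on the first set and to $0$ on the second. By (4), $d\tilde V\cdot X_{\sigma(x)}(x)\le-\mu(x)/2<0$ for $x\ne0$. ∎

## 3. Unfreezing a control

Consider the smooth system

$$\dot x=f(x)+b\,\mathbf e+g(x,b)v,\qquad x\in\mathbb R^n,\quad b\in\mathbb R,\quad v\in\mathbb R^p,\tag{5}$$

where $\mathbf e$ is a constant vector. Its *frozen* version has $g(x,0)$ in place of $g(x,b)$.

**Lemma 5.** *Assume:*

* *(H1) There is a linear map $\Lambda$ with $\Lambda\big(f(x)+b\mathbf e+g(x,b)v\big)=v$ identically.*
* *(H2) If $f(x)\in\mathbb R\mathbf e$, then $f(x)=0$.*
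* *(H3) The frozen system with a smooth feedback $(b,v)=(\alpha(x),\beta(x))$ has a global Lyapunov function $V$, and on some neighbourhood $\Omega$ of $0$,*
$$dV\cdot\big(f+\alpha\mathbf e+g(x,s\alpha)\beta\big)<0\qquad(x\ne0,\ 0\le s\le1).\tag{6}$$

*Then some smooth feedback, equal to $(\alpha,\beta)$ near $0$, makes (5) GAS.*

**Proof.** Write

$$H(x,b,v)=dV\cdot\big(f+b\mathbf e+g(x,b)v\big),\qquad B=dV\cdot\mathbf e .$$

Take a smooth $\chi$ with values in $[0,1]$, supported in $\Omega$ and equal to $1$ on a closed ball $\Omega_1$ about $0$. Put

$$b_0=\chi\alpha-(1-\chi)B,\qquad Z=\{x\neq0:\ B(x)=0\text{ or }f(x)=0\}.$$

*Claim: at each $x\in Z$, either $H(x,b_0,0)<0$ or $H(x,b_0,\beta)<0$.*

If $b_0B<0$, then $f(x)=0$, so $H(x,b_0,0)=b_0B<0$.

If $b_0B\ge0$, then $b_0B\le\alpha B$ and $b_0=s\alpha$ for some $s\in[0,\chi(x)]$. This is clear when $B=0$. When $B\ne0$, it follows from

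$$0\le b_0B=\chi\alpha B-(1-\chi)B^2\le\chi\alpha B,$$

which forces $\chi>0$ and $\alpha B\ge0$. So $H(x,b_0,\beta)$ is at most the left side of (6). That quantity is negative, because either $x\in\Omega$ or $s=0$. This proves the claim.

We also have $H(x,b_0,\beta)<0$ on $\Omega_1\setminus\{0\}$. Therefore the sets

$$\Omega_1\cup\{x\in Z:H(x,b_0,0)\ge0\}\quad\text{and}\quad\{x\in Z:H(x,b_0,\beta)\ge0\}$$

are closed and disjoint. Take a smooth $\tau$ with values in $[0,1]$, equal to $1$ on the first set and to $0$ on the second, and put $v_0=\tau\beta$. Since $H$ is affine in $v$, we get $H(x,b_0,v_0)<0$ on $Z\cup(\Omega_1\setminus\{0\})$.

Thus $K=\{x\ne0:H(x,b_0,v_0)\ge0\}$ is closed, and neither $B$ nor $f$ vanishes on it. Choose a smooth $b_1$ that equals $-(1+dV\cdot f)/B$ on $K$. Then $H(x,b_1,0)=-1$ on $K$. Define

$$b_s=(1-s)b_0+sb_1,\qquad X_s=f+b_s\mathbf e+g(x,b_s)(1-s)v_0 .$$

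The first two hypotheses of Lemma 4 hold. For the third, suppose that a convex combination $\sum_k\lambda_kX_{s_k}(x)$ vanishes, with $x\in K$ and all $\lambda_k>0$. Applying $\Lambda$ gives $\sum_k\lambda_k(1-s_k)v_0(x)=0$. Hence $(1-s_k)v_0(x)=0$ for every $k$. It follows that $f(x)\in\mathbb R\mathbf e$, so $f(x)=0$ by (H2). This is impossible on $K$.

Lemma 4 now gives the required feedback $(b_\sigma,(1-\sigma)v_0)$. ∎

## 4. Preparations at the origin

The following facts are standard. We prove them in the form we need.

**Lemma 6.** *Let $X$ be a smooth GAS vector field on $\mathbb R^n$.*

1. *It has a global Lyapunov function $V$ with $|dV|^2=o(|L_XV|)$ as $x\to0$.*
2. *Every local Lyapunov function $U$ for $X$ agrees near $0$ with a global one.*
3. *For every smooth $P:\mathbb R^{n+1}\to\mathbb R^n$ there is a smooth $\gamma\ge1$ such that the system $\dot x=X(x)+eP(x,e)$, $\dot e=-\gamma(x,e)e$ is GAS.*

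**Proof.** Let $V_0$ be a global Lyapunov function for $X$.

(1) By summing bump functions with rapidly decreasing coefficients, choose a smooth $\lambda$ on $\mathbb R$ that is positive on $(0,\infty)$, equals $1$ near $+\infty$, and satisfies

$$\lambda(s)\le\min\{|L_XV_0(x)|:V_0(x)=s\}\qquad(0<s\le1).$$

Put $V=\int_0^{V_0}\lambda(s)\,ds$. Near $0$ we have $|dV|^2/|L_XV|\le|dV_0|^2\to0$.

(2) Choose $c>0$ with $\{V_0\le4c\}$ inside the domain of $U$. Let $\chi\ge0$ be smooth, equal to $1$ on $\{V_0\le2c\}$ and to $0$ on $\{V_0\ge3c\}$. Let $\psi$ be smooth and unbounded, with $\psi=0$ on $[0,c]$ and $\psi'>0$ on $(c,\infty)$. Then $\chi U+C\psi(V_0)$ works for large $C$, by compactness of $\{2c\le V_0\le3c\}$.

(3) Take $V$ from (1). The function $Q=(dV\cdot P)^2/|L_XV|$, defined for $x\neq0$, is bounded on bounded sets. Choose a smooth $\gamma\ge1+Q$. The derivative of $V+e^2/2$ is then at most $-|L_XV|/2-e^2$. ∎

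Next we construct reference values $\pi_{i,j}(\eta)$ for the states and inputs. In $\delta(\eta,\pi)$, only the components with $j\le q_i$ are substituted.

**Lemma 7.** *Under the hypotheses of Theorem 1, there are smooth functions $\pi_{i,j}$ on $\mathbb R^{n_0}$ for $1\le j\le q_i+1$, an ideal $J$ of smooth germs at $\eta=0$, and a local Lyapunov function $W$ for $F$, such that:*

* *(R1) $\pi_{i,1}=\phi_i$, and $\pi_{i,j}=\Pi_{i,j}F$ for $j\ge2$, with smooth row vectors $\Pi_{i,j}(\eta)$.*
* *(R2) For $1\le j\le q_i$,*
$$L_F\pi_{i,j}-\pi_{i,j+1}-\sum_{l<i}\delta_{i,j,l}(\eta,\pi)\pi_{l,q_l+1}\in J.$$
* *(R3) $L_FJ\subset J$ and $|dW|^2=o(|L_FW|)$. Every $R\in J$ satisfies $R=O(|\eta|^2)$ and $R^2=o(|L_FW|)$.*

**Proof.** In cases (a) and (c), take $J=0$ and take $W$ from Lemma 6(1). In case (a), take $\Pi=0$.

In case (c), run through the variables in the order given by (O). On reaching $\xi_{i,j}$, define the germ $\pi_{i,j+1}$ by setting the expression in (R2) to zero. By (O), everything needed has already been defined. Each new germ has the form $\Pi F$, because $L_Fh=dh\cdot F$. Extend the germs $\Pi_{i,j}$ to $\mathbb R^{n_0}$ by a cutoff.

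In case (b), small solutions of $\dot\eta=F(\eta)$ satisfy $|\eta(t)|\ge c|\eta(0)|$ for $0\le t\le1$. Integrating $L_FW_0\le-|\eta|^d$ gives $W_0\ge c'|\eta|^d$. Also $W_0=O(|\eta|^2)$. Put $W=W_0^{d+1}$ and $N=d^2+d$. Then

$$|L_FW|\ge c''|\eta|^N,\qquad \frac{|dW|^2}{|L_FW|}\le\frac{(d+1)W_0^d|dW_0|^2}{|\eta|^d}\to0 .$$

Let $J$ consist of the smooth germs that are $O(|\eta|^N)$. Since $F(0)=0$, the operator $L_F$ does not lower the order of vanishing. So (R3) holds.

Start from $\pi^{0}=0$, and define $\pi^{s+1}$ in lexicographic order of $(i,j)$ by

$$\pi^{s+1}_{i,1}=\phi_i,\qquad
\pi^{s+1}_{i,j+1}=L_F\pi^{s+1}_{i,j}-\sum_{l<i}\delta_{i,j,l}(\eta,\pi^s)\,\pi^{s+1}_{l,q_l+1}.$$

Every $\pi^s$ with $s\ge1$ satisfies (R1), and hence is $O(|\eta|)$.

We claim that $\Delta=\pi^{s+1}-\pi^s$ is $O(|\eta|^{s+1})$. This holds for $s=0$. For $s\ge1$ we have $\Delta_{i,1}=0$, and the claim for $s-1$ gives

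$$\Delta_{i,j+1}=L_F\Delta_{i,j}-\sum_{l<i}\delta_{i,j,l}(\eta,\pi^s)\Delta_{l,q_l+1}+O(|\eta|^{s+1}).$$

The claim follows by lexicographic induction.

For $\pi=\pi^N$, the expression in (R2) equals

$$\sum_{l<i}\big[\delta_{i,j,l}(\eta,\pi^{N-1})-\delta_{i,j,l}(\eta,\pi^N)\big]\pi^N_{l,q_l+1},$$

which lies in $J$. ∎

## 5. Proof of Theorem 1

### Truncated systems

List the state variables $\xi_{i,j}$ lexicographically as $z_1,\dots,z_q$, where $q=\sum q_i$. For $0\le k\le q$, let $x=(\eta,z_1,\dots,z_k)$. Complete $x$ to a full state $E_k(x)$ in two stages:

1. Replace each missing $y_i$ by $\phi_i(\eta)$.
2. With the resulting vector $y$, replace each missing $\xi_{i,j}$, $j\ge2$, by $\Pi_{i,j}(\eta)f_0(\eta,y)$.

Let $\Sigma_k$ consist of the equations of (1) for the components of $x$, with $f_0$ and all multipliers evaluated at $E_k(x)$. Its inputs are the $v_l$ of the complete chains and, if the last chain is incomplete, $z_{k+1}$. Thus $\Sigma_0$ is $\dot\eta=F(\eta)$, and $\Sigma_q$ is (1).

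Let $r\in\mathbb R^k$ be the vector of errors $\xi_{i,j}-\pi_{i,j}(\eta)$ of the retained variables. Then $(\eta,r)$ are global coordinates. By (R1), $E_k(x)=(\eta,\pi(\eta))$ when $r=0$. Let $I_k$ be the ideal of smooth germs $h(\eta,r)$ at $0$ with $h(\cdot,0)\in J$.

Suppose a smooth feedback assigns to each input $\xi_{i,j}$ of $\Sigma_k$ a function congruent to $\pi_{i,j}$ modulo $I_k$. (Recall that $v_i=\xi_{i,q_i+1}$.) Such a feedback vanishes at $0$. By (R2), its closed loop has the local form

$$\dot\eta=F(\eta)+O(|r|),\qquad \dot r=Mr+R(\eta)+O(|x||r|),\tag{7}$$

where $M$ is a constant matrix and the components of $R$ lie in $J$. Call the feedback *adapted* if, in addition, $M$ is Hurwitz.

We prove by induction that **each $\Sigma_k$ is made GAS by a smooth adapted feedback**. For $k=0$ this is (S), and for $k=q$ it gives the theorem.

Assume the statement for some $k<q$. Write $a=z_{k+1}=\xi_{i,j}$ and $v=(v_1,\dots,v_{i-1})$. Let $\hat\Sigma_k$ be $\Sigma_k$ with $E_k(x)$ replaced by $E_{k+1}(x,a)$, and with inputs $(a,v)$. If $a^*(x)$ is the value that $E_k$ assigns to $z_{k+1}$, then

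$$E_k(x)=E_{k+1}(x,a^*(x)).$$

### Step 1: stabilize $\hat\Sigma_k$

If $j=1$, keep the feedback for $v$ and put $a=\phi_i(\eta)$. The closed loop is unchanged.

If $j\ge2$, put $b=a-a^*(x)$. Then $\hat\Sigma_k$ has the form (5) with $\mathbf e=\partial/\partial\xi_{i,j-1}$, and $\Sigma_k$ is its frozen version. We check the hypotheses of Lemma 5.

*(H1).* Let $\Lambda$ select the coordinates $\xi_{l,q_l}$ with $l<i$.

*(H2).* The $\eta$-component of $f$ is $f_0(\eta,y)$, and its $\mathbf e$-component is $a^*=\Pi_{i,j}f_0(\eta,y)$. If $f\in\mathbb R\mathbf e$, the first vanishes, and hence so does the second.

*(H3).* Let $(b,v)=(\alpha,\beta)$ be the given adapted feedback. Since $a^*=\pi_{i,j}$ when $r=0$, we have $\alpha\in I_k$. Thus $|\alpha|\le C|r|+|R_1(\eta)|$ near $0$, for some $R_1\in J$.

For $0\le s\le1$, put $Y_s=f+\alpha\mathbf e+g(x,s\alpha)\beta$. The field $Y_0$ is the closed loop (7). The difference $Y_s-Y_0$ has no $\eta$-component, and it is $O(|x||\alpha|)$ uniformly in $s$.

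Choose $G>0$ with $GM+M^{\mathsf T}G=-I$, and let $U=W(\eta)+r^{\mathsf T}Gr$. Near $0$, uniformly in $s$,

$$
\begin{aligned}
L_{Y_s}U&\le-|L_FW|-|r|^2+C|r|\big(|dW|+|R|+|R_1|\big)+C|x||r|^2\\
&\le-\tfrac12\big(|L_FW|+|r|^2\big),
\end{aligned}
$$

by Young's inequality and (R3). By Lemma 6(2), $U$ agrees near $0$ with a global Lyapunov function for $Y_0$. This proves (H3).

Lemma 5 gives a smooth global stabilizer of $\hat\Sigma_k$ whose closed loop equals $Y_1$ near $0$. Since $Y_1-Y_0=O(|x|^2)$, the linearization is unchanged.

In both cases we have a smooth feedback $(a,v)=(\zeta(x),\hat\beta(x))$ for $\hat\Sigma_k$. Its closed loop $\hat X$ is GAS and has linearized error equation $\dot r=Mr$. Moreover,

$$\zeta\equiv\pi_{i,j},\qquad \hat\beta_l\equiv\pi_{l,q_l+1}\pmod{I_k}.$$

### Step 2: add the integrator

The system $\Sigma_{k+1}$ is $\hat\Sigma_k$ together with

$$\dot a=u+\sum_{l<i}\delta_{i,j,l}(E_{k+1}(x,a))\,v_l ,$$

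where $u=\xi_{i,j+1}$ is the new input. Put $v=\hat\beta(x)$ and $e=a-\zeta(x)$. Then $\dot x=\hat X(x)+eP(x,e)$ with $P$ smooth. Take $\gamma$ from Lemma 6(3), and set

$$u=d\zeta\cdot(\hat X+eP)-\sum_{l<i}\delta_{i,j,l}\,\hat\beta_l-\gamma e .$$

Then $\dot e=-\gamma e$, so the closed loop is GAS.

It remains to check that this feedback is adapted. Modulo $I_{k+1}$ we have $e\equiv0$, $\dot\eta\equiv F$ and, by (R2), $\dot r\equiv0$. So for every $h\in I_k$,

$$\dot h\equiv L_F\big(h(\cdot,0)\big)\equiv0,$$

by (R3). Applying this to $h=\zeta-\pi_{i,j}$ gives

$$u\equiv L_F\pi_{i,j}-\sum_{l<i}\delta_{i,j,l}(\eta,\pi)\pi_{l,q_l+1}\equiv\pi_{i,j+1}.$$

Finally, elements of $J$ are $O(|\eta|^2)$. Hence the new error $a-\pi_{i,j}$ equals $e$ plus a linear function of $r$, to first order. The new matrix in (7) is therefore similar to

$$\begin{pmatrix}M&*\\0&-\gamma(0,0)\end{pmatrix},$$

which is Hurwitz. This completes the induction. ∎

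## 6. Proof of Theorem 2

Let $\dot x=f(x)+g(x)u$, $y=h(x)$ be regular on an open set. Before Assumption $\mathcal B$ is used, the algorithm of [1, §3.2] produces smooth functions $\xi_{i,j}(x)$ and $\delta_{i,j,l}(x)$, and new inputs $v=a(x)+b(x)u$ with $b$ of full row rank. Along all solutions they satisfy

$$\dot\xi_{i,j}=\xi_{i,j+1}+\sum_{l<i}\delta_{i,j,l}(x)v_l\quad(j<q_i),\qquad\dot\xi_{i,q_i}=v_i .$$

We use only these identities.

Substitute $u=b^{\mathsf T}(bb^{\mathsf T})^{-1}(v-a)$ to obtain $\dot x=\tilde f+\sum_l\tilde g_lv_l$. Then $d\xi\cdot\tilde f=A\xi$, where $A$ is block diagonal with one shift block for each chain. In the vector $d\xi\cdot\tilde g_l$, the blocks $i<l$ vanish, and block $l$ is $(0,\dots,0,1)^{\mathsf T}$.

Suppose that $c\,d\xi(x_0)=0$ for some row vector $c\neq0$. Let $l$ be the last block in which $c$ is nonzero. Let $\Phi_t$ be the local flow of $\tilde f$, and put $x_t=\Phi_t(x_0)$.

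Differentiating $\xi\circ\Phi_{-t}=e^{-tA}\xi$ at $x_t$ gives $c\,e^{-tA}d\xi(x_t)=0$ for small $t$. Applying this to $\tilde g_l(x_t)$ gives

$$\sum_{j=1}^{q_l}c_{l,j}\frac{(-t)^{q_l-j}}{(q_l-j)!}=0$$

for all small $t$. So block $l$ of $c$ vanishes, a contradiction. ∎

In particular, near every point the $\xi_{i,j}$ can be completed to a coordinate system, and the normal form holds there under regularity alone.

## 7. Proof of Theorem 3

All three examples also have the property $\delta_{i,j,l}=0$ for $j<q_l$ of the Liu–Lin normal form.

### Part 1: (S) alone is not sufficient

Let $\eta=\eta_1+\mathrm i\eta_2\in\mathbb C$ and $\phi(\eta)=(\eta_1,\eta_2,\operatorname{Re}(e^\eta-1))$. Consider

$$
\begin{aligned}
\dot\eta&=\big(\mathrm i-e^{-1/|\eta|^2}+|y-\phi(\eta)|^2\big)\eta,\qquad \dot y_1=v_1,\qquad\dot y_2=v_2,\\
\dot y_3&=z_1+z_3(\eta_1v_2-\eta_2v_1),\qquad \dot z_1=z_2,\qquad\dot z_2=z_3,\qquad\dot z_3=v_3 .
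\end{aligned}
$$

This is a smooth system of the form (1), and it satisfies (S). We show that no solution with bounded state, bounded input and $\eta(0)\ne0$ has $\eta(t)\to0$. This rules out continuous stabilizing feedback.

Suppose there is such a solution. After a time shift, $\eta=\rho(t)e^{\mathrm it}$ with $\rho>0$. For a large integer $k$, let $t_k$ be the last time at which $\rho=1/k$. Put

$$\varepsilon=e^{-k^2/2},\qquad \mathcal T=[t_k,t_k+1/\varepsilon],\qquad [h]=\varepsilon\int_{\mathcal T}h(t)e^{-\mathrm ikt}\,dt .$$

All implied constants below are independent of $k$.

On $\mathcal T$ we have $\rho\le1/k$, and therefore

$$\frac{d}{dt}\log\rho\ge-\varepsilon^2+|y-\phi(\eta)|^2 .$$

It follows that $\rho=1/k+O(\varepsilon)$ on $\mathcal T$, and that the mean of $|y-\phi(\eta)|^2$ over $\mathcal T$ is at most $\varepsilon^2$. So the mean of $|y-\phi(\eta)|$ is at most $\varepsilon$.

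For each state component $h$, integration by parts gives $[\dot h]=\mathrm ik[h]+O(\varepsilon)$. Hence

$$[z_3]=-k^2[z_1]+O(k\varepsilon).$$

With $E=y_1+\mathrm iy_2-\eta$, we have $\eta_1v_2-\eta_2v_1=\rho^2+\operatorname{Im}(\bar\eta\dot E)$. The functions $z_3$ and $\eta$ are bounded and have bounded derivatives, while $|E|$ is bounded and has mean at most $\varepsilon$. So another integration by parts gives $[z_3\operatorname{Im}(\bar\eta\dot E)]=O(k\varepsilon)$. Consequently,

$$[\dot y_3]=[z_1]+k^{-2}[z_3]+O(k\varepsilon)=O(k\varepsilon),$$

and thus $[y_3]=O(\varepsilon)$. On the other hand,

$$[y_3]=[\phi_3(e^{\mathrm it}/k)]+O(\varepsilon)=\frac1{2\,k!\,k^k}+O(\varepsilon).$$

This is a contradiction for large $k$, since $k!\,k^k\le k^{2k}=o(1/\varepsilon)$.

### Part 2: ISS internal dynamics are not sufficient

Consider

$$
\begin{aligned}
&\dot\eta=-\eta+z_2^2,\qquad \dot y_1=p,\qquad\dot p=v_1,\\
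&\dot y_2=z_1,\qquad \dot z_1=z_2+(1+z_1^2)e^{y_1+\eta}v_1,\qquad\dot z_2=v_2 .
\end{aligned}
$$

The $\eta$-subsystem is ISS. Start with $p=7$ and all other states zero, so that $\eta(t)\ge0$.

Put $\theta=3+\arctan z_1\in(1,5)$ and $S=p-\theta e^{-y_1-\eta}$. Then $S(0)=4$. As long as $p\ge1$, we have $y_1\ge t$ and

$$\dot S=e^{-y_1-\eta}\Big(\theta(p-\eta+z_2^2)-\frac{z_2}{1+z_1^2}\Big)\ge-5\eta e^{-\eta}e^{-y_1}\ge-2e^{-t}.$$

Hence $p\ge S\ge2$ for as long as $p\ge1$. By continuity, $p\ge2$ on the whole interval of existence, for every input. So this initial state cannot be driven to the origin.

### Part 3: disturbance attenuation

Add a scalar disturbance $w$ to (2):

$$\dot y_1=v_1+w,\qquad\dot y_2=z+zv_1+w,\qquad\dot z=v_2 .$$

All hypotheses of [1, Theorem 6.3.2] hold except item 3 of (O). Its conclusion would give a smooth feedback, a smooth proper positive definite $V$, a class $\mathcal K_\infty$ function $\alpha$ and a constant $\gamma$ with

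$$\dot V\le-\alpha(|x|)+\gamma^2w^2-|y|^2 .$$

We use a degree argument in the manner of Brockett [17]. For constant $w\in[0,1]$, the inequality shows that the closed-loop field has no zero on a fixed large sphere. For $w=0$ the field is GAS, so its degree on that sphere is $(-1)^3$. Here we use the fact that an asymptotically stable equilibrium in $\mathbb R^n$ has index $(-1)^n$ [16, §52].

By homotopy invariance, the field with $w=1$ has a zero. At that zero $v_1=-1$, and then $\dot y_2=1$, a contradiction. ∎
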